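\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UN}{\mathrm{U}(N)}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}_{\varnothing}}
\newcommand{\cL}{\mathcal{L}}

\title[Large-$N$ lattice Yang--Mills at weak coupling]{Large-$N$ lattice Yang--Mills theory at weak coupling and the Gross--Witten transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

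\begin{abstract}
We construct the 't~Hooft limit of pure $\UN$ lattice Yang--Mills theory at weak coupling, on a box in any dimension. Wilson loop expectations have a $1/N$ expansion to all orders, and each term is the convergent sum of its perturbation series. We also prove, in every dimension and uniformly in the volume, that the spectrum of a plaquette fills the circle at strong coupling and has a gap at weak coupling. The construction rests on a contraction estimate for the finite-$N$ master loop equation, rewritten around the identity. The a priori bound needed to use this estimate comes from a truncated model which is log-concave and dominates the original one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

In 1974, 't~Hooft \cite{tH74} proposed that $\UN$ Yang--Mills theory has a limit as $N\to\infty$, that the limit is the sum of the planar Feynman diagrams, and that the corrections are organized by genus. For Wilson's lattice theory \cite{Wil74}, this is a precise question about a sequence of finite-dimensional integrals at a fixed inverse 't~Hooft coupling $\beta$. Feynman diagrams describe weak coupling (large $\beta$), which is also where a continuum limit must be sought. The problem of treating large $\beta$ was left open in Chatterjee's solution of the strongly coupled theory \cite{Cha19}. A related question is whether weak and strong coupling are different phases at $N=\infty$. In two dimensions, Gross--Witten \cite{GW80} and Wadia \cite{Wad80} found that they are: at $\beta=1/2$, the eigenvalues of a plaquette variable stop covering the unit circle (see \cite{Joh98} for a proof). Gross and Witten suggested that a similar transition occurs in four dimensions. Simulations show such a gap in three and four dimensions \cite{BT06,KNN03}.

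To our knowledge, all previous constructions of the 't~Hooft limit in dimension $d\geq3$ require small $\beta$, even on a fixed finite lattice. In that regime, the limit and its $1/N$ corrections are known as sums over strings or surfaces \cite{Cha19,CJ16,Jaf16,BCSK24}. Dynamical proofs of factorization were given in \cite{SZZ23,Nis25}, and the heat-kernel action was recently treated in \cite{Lem26}. The general theory of unitary multi-matrix models \cite{CGM09,GN15} likewise assumes a small potential. At weak coupling, Chatterjee \cite{Cha16} found the leading term of the free energy for fixed $N$. The closest results on matrix models concern Hermitian matrices. Perturbations of a Gaussian measure are treated in \cite{GMS06,MS06} under a convexity assumption or with a norm cutoff, and low temperature models are studied in \cite{GMS22} under a confinement assumption on the potential.

In this paper, we address both questions. The notation is explained in Section \ref{section:preliminaries}. Our first result establishes 't~Hooft's picture on every box.

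\begin{theorem}[Large-$N$ limit at weak coupling]\label{thm:main}
For every $d\geq2$ there is a constant $C_d$ such that the following holds. Let $\Lambda=\{0,\dots,L\}^d$ with $L\geq1$, and put $\beta_\Lambda=(2L)^{C_d}$. For every collection of loops $\cL=(\ell_1,\dots,\ell_m)$ in $\Lambda$, there are power series
\[
f_g(\cL;z)=\sum_{k\geq0}c_{g,k}(\cL)z^k,\qquad g\geq0,
\]
which converge for $|z|<1/\beta_\Lambda$ and have the following properties.
\begin{enumerate}
\item For all $G\geq1$, $N\geq1$ and $\beta>\beta_\Lambda$,
\[
\Big|\langle W_{\cL}\rangle_{\Lambda,\beta,N}-\sum_{g<G}N^{-2g}f_g(\cL;1/\beta)\Big|\leq C(\Lambda,\cL,G)\,N^{-2G}.
\]
\item The limit factorizes: $f_0(\cL;z)=\prod_jf_0(\ell_j;z)$.
\item For each $k$, only finitely many $c_{g,k}(\cL)$ are nonzero, and $\sum_gN^{-2g}c_{g,k}(\cL)$ is the coefficient of $\beta^{-k}$ in the asymptotic expansion of $\langle W_{\cL}\rangle_{\Lambda,\beta,N}$ as $\beta\to\infty$ with $N$ fixed.
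\end{enumerate}
\end{theorem}

Our second result shows that the plaquette spectrum opens a gap in every dimension. No constant in it depends on the volume.

\begin{theorem}[Gross--Witten transition]\label{thm:gw}
Let $\Lambda=(\Z/L\Z)^d$ with $d\geq2$ and $L\geq3$. Let $p$ be a plaquette, and write $\mu=\mu_{\Lambda,\beta,N}$.
\begin{enumerate}
\item Suppose that $\beta\leq\frac1{120(d-1)}$. For every closed arc $\mathcal I$ of the unit circle, of normalized length $|\mathcal I|>0$,
\[
\mu\big(U_p\text{ has fewer than $N|\mathcal I|/2$ eigenvalues in }\mathcal I\big)\leq C(\mathcal I)N^{-2}.
\]
\item Suppose that $\beta\geq0.67$. Then $c_\beta:=\frac{1+\log(8\beta)}{4\beta}<1$, and for $c_\beta<c\leq1$,
\[
\mu\big(U_p\text{ has an eigenvalue of real part}\leq-c\big)\leq e^{-4N\beta(c-c_\beta)}.
\]
\item For all $\beta,r>0$, the operator norm satisfies
\[
\mu\big(\|U_p-I\|\geq r\big)\leq e^{-N(\beta r^2/4-9)}.
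\]
\end{enumerate}
\end{theorem}

Finally, the estimates behind Theorem \ref{thm:main} make the free energy asymptotics of \cite{Cha16} uniform in $N$. Let $F_N(\beta)=\lim_LL^{-d}\log Z_{\{0,\dots,L\}^d,\beta,N}$, and let $z_N(\beta)$ be the partition function of a single plaquette.

\begin{theorem}[Free energy]\label{thm:free-energy}
For every $d\geq2$ there is a constant $K_d$ such that
\[
\lim_{\beta\to\infty}\ \sup_{N\geq1}\Big|\frac{F_N(\beta)-(d-1)\log z_N(\beta)}{N^2}-K_d\Big|=0.
\]
\end{theorem}

\begin{remark}\label{remark:after-thm}
Some comments on the scope of these statements are in order.
\begin{enumerate}
\item By part (3) of Theorem \ref{thm:main}, $f_0$ is the planar part of lattice perturbation theory. Convergence of planar series has long been understood through the enumeration of diagrams \cite{KNN77}. The main content of the theorem is that this series gives the limit of the actual integral at fixed $\beta$, with no cutoff on the field.
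\item The bounds of Theorem \ref{thm:gw} pass to subsequential limits as $L\to\infty$, so the order of the limits in $L$ and $N$ is irrelevant. Let $h\geq0$ be a nonzero continuous function supported in a small enough arc around $-1$. Every large-$N$ limit of $\langle\tr h(U_p)\rangle$ is positive for small $\beta$ and vanishes for $\beta\geq0.67$. In particular, no such limit is real analytic in $\beta$ on $(0,\infty)$.
\item The threshold $0.67$ works in all dimensions, while the exact value for $d=2$ is $0.5$. The proofs of parts (2) and (3) of Theorem \ref{thm:gw} apply to every closed subgroup of $\UN$.
\end{enumerate}
\end{remark}

The proof of Theorem \ref{thm:main} adapts a strategy that Cao, Nissim and Sheffield \cite{CNS25} introduced to prove area law at strong coupling. They treat the finite-$N$ master loop equation as a linear equation for string expectations. Its merger term prevents a contraction estimate on the space of all strings. They therefore truncate, prove contraction within the truncation, and show that leaving the truncation has a cost exponentially small in $N$. We carry out these steps at the opposite end of the coupling axis.

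Fix the axial gauge and write $U_e=I+i\eps X_e$, where $\eps=\beta^{-1/2}$. For expectations $\phi$ of products of traces of words in the $X_e$, the master loop equation becomes
\begin{equation}\label{eq:intro}
\phi=\one+M_0\phi+N^{-2}M_1\phi.
\end{equation}
Here $M_1$ is the merger term, and the small parameter in $M_0$ is $\eps$. In a suitable weighted norm, the right side contracts on strings of length up to order $N^{2/3}$. To stop the iteration at this length, we need to know beforehand that the $k$th moments of the $X_e$ are at most $C^k$, with $C$ independent of $N$ and $\beta$.

This a priori bound is the main difficulty. Comparing energy with entropy shows that most eigenvalues of $U_e$ are near $1$. It does not exclude a small positive fraction of outliers, and such outliers would ruin the bound. We rule them out with a truncated model, which keeps the Wilson action on a small operator norm ball and replaces it elsewhere by a uniformly convex extension. In that model, leaving the ball has probability $e^{-cN}$. The key point is that the extension lies \emph{below} the Wilson action everywhere, for a radius which does not depend on $N$. The original measure is then at most twice the truncated one.

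\begin{remark}[Relation to earlier arguments]
Contraction estimates for the limiting loop equations appear in \cite{GMS06,CGM09,Cha19}, and our weights play the role of the Catalan numbers used in that literature. Part (1) of Theorem \ref{thm:gw} is a short argument of this known type; the new assertions of that theorem are parts (2) and (3). These use Gaussian domination, which is due to Fr\"ohlich, Simon and Spencer \cite{FSS76} and was applied to gauge theory by Borgs and Seiler \cite{BS83}. We apply it to perturbations of rank one, which detect a single eigenvalue. Finally, in a fixed finite dimension it is familiar that a function agrees with its convex envelope near a unique nondegenerate global minimum. Proposition \ref{prop:minorant} is a version of this fact which is uniform in $N$.
\end{remark}

\begin{remark}[Future directions]
Two limitations should be stated. First, the threshold in Theorem \ref{thm:main} grows polynomially with $L$. We do not construct the limit on $\Z^d$ at a fixed large $\beta$; for $d\leq4$, one does not expect perturbation theory to describe it. Second, Theorem \ref{thm:gw} concerns the plaquette spectrum. We do not show that the gap opens at a unique $\beta$, or that the limiting free energy is singular there.
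\end{remark}

The paper is organized as follows. Section \ref{section:preliminaries} contains definitions and elementary tools. Section \ref{section:truncated-model} constructs the truncated model. Section \ref{section:original-model} transfers its bounds to the original model and proves Theorem \ref{thm:main}. Section \ref{section:infinite-volume} proves Theorems \ref{thm:gw} and \ref{thm:free-energy}.

\section{Preliminaries}\label{section:preliminaries}

For an $N\times N$ matrix $A$, let $\tr A=N^{-1}\Tr A$, let $\|A\|$ be the operator norm, and let $\|A\|_2^2=\Tr A^*A$. For a tuple $A=(A_e)$, put $\|A\|=\max_e\|A_e\|$ and $\|A\|_2^2=\sum_e\|A_e\|_2^2$. The lattice $\Lambda$ is either a box $\{0,\dots,L\}^d$ or a torus $(\Z/L\Z)^d$. A configuration assigns a matrix $U_e\in\UN$ to each oriented edge, with $U_{e^{-1}}=U_e^{-1}$. For a loop $\ell=e_1\cdots e_k$, and in particular for a plaquette, put $U_\ell=U_{e_1}\cdots U_{e_k}$.

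\begin{definition}[Lattice Yang--Mills]
For $\beta>0$, define the probability measure
\[
d\mu_{\Lambda,\beta,N}=\frac{e^{-N\beta S(U)}}{Z_{\Lambda,\beta,N}}\,dU,\qquad
S(U)=\sum_p\|I-U_p\|_2^2=\sum_p(2N-2\re\Tr U_p).
\]
Here $dU$ is product Haar measure, and each unoriented plaquette is counted once. Expectation is denoted by $\langle\cdot\rangle_{\Lambda,\beta,N}$ or $\E$. For $\cL=(\ell_1,\dots,\ell_m)$, let $W_{\cL}=\prod_j\tr U_{\ell_j}$.
\end{definition}

\begin{remark}
This is the 't~Hooft scaling. The parameter called $\beta$ in \cite{CNS25} is our $N\beta$.
\end{remark}

\subsection{Gauge fixing and parameters}\label{section:parameters}

Let $\Lambda$ be a box, and let $\hat1,\dots,\hat d$ be the coordinate vectors. The edges $(x,x+\hat\jmath)$ with $x_{j+1}=\dots=x_d=0$ form a spanning tree. By gauge invariance, setting $U_e=I$ on this tree changes neither $Z_{\Lambda,\beta,N}$ nor the expectations of the $W_{\cL}$. We do so throughout Sections \ref{section:truncated-model} and \ref{section:original-model}. We call the remaining positively oriented edges \emph{free}, and denote their number by $n$. Set
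\begin{equation}\label{eq:parameters}
\begin{gathered}
\kappa=\frac1{10ndL},\qquad \delta=\frac\kappa{32d},\qquad R^2=\frac{8(9+\log 2n)}\kappa,\\
q=\frac{112}\kappa,\qquad K=8qR,\qquad \eps_0=\frac\kappa{416\,dnK^7}.
\end{gathered}
\end{equation}
In Sections \ref{section:truncated-model} and \ref{section:original-model}, we assume that
\begin{equation}\label{eq:beta}
\eps:=\beta^{-1/2}\leq\eps_0.
\end{equation}
This implies $R\eps\leq\delta$. None of these parameters depends on $N$. Since $n\leq d(L+1)^d$, we have $\eps_0^{-2}\leq(2L)^{C_d}$ for a suitable $C_d$.

The following Poincar\'e inequality is of the kind used in \cite{Cha16}.

\begin{lemma}\label{lemma:coercive}
In the above gauge, $S(U)\geq10\kappa\sum_{e\text{ free}}\|I-U_e\|_2^2$.
\end{lemma}

\begin{proof}
Let $e=(x,x+\hat\jmath)$ be free, and let $k>j$ be the largest index with $x_k>0$. The plaquette $p$ between $e$ and $e'=e-\hat k$ has its other two edges in the tree. Hence $\|U_e-U_{e'}\|_2=\|I-U_p\|_2$. Repeating this step, we reach a tree edge through at most $dL$ distinct plaquettes. By Cauchy--Schwarz, $\|I-U_e\|_2^2\leq dL\,S(U)$. Now sum over $e$.
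\end{proof}

\subsection{General master loop equation}

We state the master loop equation (see \cite{CGM09,Cha19}) in a form which covers both of our applications. Let $U=(U_f)$ be a finite family of unitary matrices with density proportional to $e^{-N\mathcal S(U)}$, where $\mathcal S$ is smooth. Fix an index $f$. For Hermitian $E$, let $\partial_E$ be the derivative at $t=0$ along $U_f\mapsto e^{itE}U_f$. Define the matrix $\xi_f$ by $\partial_E\mathcal S=i\Tr(E\xi_f)$. If $w$ is a polynomial in the $U_e$, their adjoints and constant matrices, the Leibniz rule gives
\[
\partial_Ew=i\sum_{(u,v)\in\partial w}uEv
\]
for a finite list $\partial w$ of pairs of such polynomials, which does not depend on $E$.

\begin{prop}[Master loop equation]\label{prop:general-mle}
Let $w,w_1,\dots,w_m$ be such polynomials. Put $F=\prod_j\tr w_j$ and $F_j=\prod_{l\neq j}\tr w_l$. Then
\[
\E[\tr(w\xi_f)F]=\sum_{(u,v)\in\partial w}\E[\tr u\,\tr v\,F]+\frac1{N^2}\sum_{j=1}^m\sum_{(u,v)\in\partial w_j}\E[\tr(wvu)F_j].
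\]
\end{prop}

\begin{proof}
By invariance of Haar measure, $\int\partial_E\big(\Tr(Ew)Fe^{-N\mathcal S}\big)\,dU=0$. Sum this over an orthonormal basis of Hermitian matrices, using
\[
\sum_EEuE=(\Tr u)I,\qquad\sum_E\Tr(Eu)\Tr(Ev)=\Tr(uv),
\]
and divide by $iN^2$.
\end{proof}

The two sums on the right are the \emph{splitting} and \emph{merger} terms.

\subsection{Weights and nets}

Given $K>0$ and $q\geq4$, define
\begin{equation}\label{eq:weight}
\omega(0)=1,\qquad\omega(k)=\frac{K^k}{qk^2}\quad(k\geq1).
\end{equation}

\begin{lemma}[Properties of the weights]\label{lemma:weights}
For $k,l\geq1$,
\[
\sum_{j=1}^{k-1}\omega(j)\omega(k-j)\leq\frac7q\,\omega(k),\qquad
\omega(k+l)\leq q(k+l)^2\omega(k)\omega(l),
\]
and $\omega(k+1)\leq K\omega(k)$. The ratio $\omega(k-1)/\omega(k)$ equals $q/K$ if $k=1$, and is at most $4/K$ if $k\geq2$. In particular, $\omega$ is nondecreasing if $K\geq q$.
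\end{lemma}

\begin{proof}
The first bound follows from $\frac{k^2}{j^2(k-j)^2}\leq\frac2{j^2}+\frac2{(k-j)^2}$ and $4\sum_jj^{-2}<7$. The others are immediate from \eqref{eq:weight}.
\end{proof}

\begin{lemma}\label{lemma:net}
Let $Y$ be a random $N\times N$ matrix and let $\lambda>0$. Suppose that $\E e^{\re\Tr h^*Y}\leq e^{\|h\|_2^2/(4N\lambda)}$ for every complex matrix $h$. Then for $r>0$,
\[
\mathbb P(\|Y\|\geq r)\leq e^{-N(\lambda r^2/4-9)}.
\]
\end{lemma}

\begin{proof}
This is the standard net argument \cite[Chapter 4]{Ver18}. The unit sphere of $\C^N$ has a $1/4$-net with at most $9^{2N}$ points, and $\|Y\|\leq2\max\re(u^*Yv)$, where $u,v$ range over the net. Taking $h=N\lambda r\,uv^*$ gives $\mathbb P(\re(u^*Yv)\geq r/2)\leq e^{-N\lambda r^2/4}$. Conclude by a union bound, since $9^4<e^9$.
\end{proof}

\section{Truncated model}\label{section:truncated-model}

In this section, we define the truncated model and bound its operator norms. We then compare its action with the Wilson action.

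Let $\Omega$ be the set of tuples $A$ of Hermitian matrices, indexed by the free edges, with $\|A\|<\pi$. Let $\Omega_\delta=\{A\in\Omega:\|A\|\leq\delta\}$. The map $U_e=e^{iA_e}$ identifies $\Omega$ with a set of full Haar measure. By the formula for the Jacobian of the exponential map, Haar measure becomes $c_N^nJ(A)\,dA$, where $c_N$ is a constant and
\[
J(A)=\prod_e\prod_{j<k}\bigg(\frac{\sin\big((a_{e,j}-a_{e,k})/2\big)}{(a_{e,j}-a_{e,k})/2}\bigg)^2.
\]
Here $a_{e,j}$ are the eigenvalues of $A_e$. Put $V(A)=S(e^{iA})$, which is defined for all Hermitian tuples. Thus $\mu=\mu_{\Lambda,\beta,N}$ has density proportional to $e^{-N\beta V}J$ on $\Omega$.

\begin{definition}[Truncated lattice Yang--Mills]
For $B\in\Omega$, let
\[
\widetilde V(B)=\sup_{A\in\Omega_\delta}\Big\{V(A)+DV(A)[B-A]+\kappa\|B-A\|_2^2\Big\}.
\]
The truncated model $\widetilde\mu$ is the probability measure on $\Omega$ with density proportional to $e^{-N\beta\widetilde V}J$.
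\end{definition}

\begin{theorem}[Norm bound for the truncated model]\label{thm:truncated}
For all $N\geq1$ and $y\geq1$,
\[
\widetilde\mu(\|A\|\geq R\eps y)\leq\tfrac12e^{-9Ny^2}.
\]
\end{theorem}

\begin{proof}
The function $\widetilde V(B)-\kappa\|B\|_2^2$ is a supremum of affine functions, so it is convex. Since $\log(\sin x/x)$ is even and concave on $(-\pi,\pi)$, $\log J$ is a sum of symmetric concave functions of the eigenvalues of the $A_e$. By Davis's theorem \cite{Dav57}, a symmetric concave function of the eigenvalues is a concave function of the Hermitian matrix. The density of $\widetilde\mu$ is therefore $e^{-N\beta\kappa\|A\|_2^2}$ times a log-concave function. The same holds for each of its linear exponential tilts.

By the Brascamp--Lieb inequality \cite[Theorem 5.1]{BL76}, the variance of a linear functional under such a measure is at most its variance under the Gaussian factor. For $\re\Tr h^*A_e$, this is at most $\|h\|_2^2/(2N\beta\kappa)$.

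Next, $\widetilde\mu$ has mean zero. Indeed, simultaneous unitary conjugation and the map $A\mapsto-\overline A$ are linear isometries which preserve $V$, $J$, $\Omega$ and $\Omega_\delta$. (The second map is entrywise conjugation of $U$.) Hence they preserve $\widetilde\mu$. The first symmetry makes the mean of $A_e$ a real multiple of $I$, and the second makes it zero.

Integrating the variance bound twice in the tilt parameter now gives
\[
\int e^{\re\Tr h^*A_e}\,d\widetilde\mu\leq e^{\|h\|_2^2/(4N\beta\kappa)}.
\]
By Lemma \ref{lemma:net}, the probability in question is at most $n\exp(-N(\kappa R^2y^2/4-9))$. Since $\kappa R^2/4=18+2\log2n$, the result follows.
\end{proof}

The next proposition makes this bound useful. In it, the base point $A$ is small in operator norm, while $B$ is arbitrary.

\begin{prop}[The truncated action is a minorant]\label{prop:minorant}
For all $A\in\Omega_\delta$ and $B\in\Omega$,
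\begin{equation}\label{eq:support}
V(B)\geq V(A)+DV(A)[B-A]+\kappa\|B-A\|_2^2.
\end{equation}
Consequently, $\widetilde V\leq V$ on $\Omega$, with equality on $\Omega_\delta$.
\end{prop}

\begin{proof}
We first claim that for all Hermitian tuples $Y,A,H$,
\begin{equation}\label{eq:third}
|D^3V(Y)[A,H,H]|\leq64d\,\|A\|\,\|H\|_2^2.
\end{equation}
By Duhamel's formula, a $k$th derivative of $e^{\pm iY_e}$ is $(\pm i)^k$ times an average of products in which the $k$ directions, in some order, alternate with unitary matrices. The Leibniz rule and H\"older's inequality for the trace then give
\[
|D^3\Tr U_p[A,H,H]|\leq\Big(\sum_{e\in p}\|A_e\|\Big)\Big(\sum_{e\in p}\|H_e\|_2\Big)^2\leq16\|A\|\sum_{e\in p}\|H_e\|_2^2.
\]
Each edge lies in at most $2(d-1)$ plaquettes, so \eqref{eq:third} follows.

Now put $H=B-A$, and consider the Taylor remainder
\[
T(A,H)=V(A+H)-V(A)-DV(A)[H]=\int_0^1(1-t)D^2V(A+tH)[H,H]\,dt.
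\]
We move the base point to $0$ while keeping $H$ fixed. By \eqref{eq:third},
\[
|T(A,H)-T(0,H)|\leq32d\delta\|H\|_2^2=\kappa\|H\|_2^2.
\]
Since $V(0)=0$ and $DV(0)=0$, we have $T(0,H)=V(H)$. Moreover $\|H\|\leq\pi+\delta\leq4$, and $|1-e^{ix}|^2\geq x^2/5$ for $|x|\leq4$. Lemma \ref{lemma:coercive} thus gives $V(H)\geq2\kappa\|H\|_2^2$. Hence $T(A,H)\geq\kappa\|H\|_2^2$, which is \eqref{eq:support}.

Taking the supremum over $A$ gives $\widetilde V\leq V$. For $B\in\Omega_\delta$, the choice $A=B$ gives equality.
\end{proof}

\section{Original model}\label{section:original-model}

We now prove Theorem \ref{thm:main}. For each free edge, define $X_e$ by $U_e=I+i\eps X_e$. Unitarity gives
\begin{equation}\label{eq:unitarity}
U_e^{-1}=I-i\eps X_e^*,\qquad X_e^*=X_e-i\eps X_eX_e^*.
\end{equation}

\begin{definition}[Words and strings]
A \emph{word} is a finite sequence of the formal letters $X_e,X_e^*$. Its \emph{length} $|w|$ counts each unstarred letter once and each starred letter twice. A \emph{string} is a finite sequence $s=(w_1,\dots,w_m)$ of words. Empty words are always deleted from strings, and the empty string is denoted by $\varnothing$. Let $|s|=\sum_j|w_j|$, and let $\deg s$ be the total number of letters. Put
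\[
\phi(s)=\E\prod_j\tr w_j,\qquad\omega(s)=\prod_j\omega(|w_j|),
\]
where $\omega$ is given by \eqref{eq:weight} with the parameters \eqref{eq:parameters}. We extend $\phi$ linearly in each word.
\end{definition}

The main result of this section is the following.

\begin{theorem}\label{thm:strings}
For every string $s$, there are bounded holomorphic functions $\phi_g(s)$ of $\eps$ on the disc $|\eps|<\eps_0$, indexed by $g\geq0$, with the following properties.
\begin{enumerate}
\item For $0<\eps<\eps_0$ and all $N,G\geq1$,
\[
\Big|\phi(s)-\sum_{g<G}N^{-2g}\phi_g(s)\Big|\leq C(\Lambda,s,G)N^{-2G}.
\]
\item For the concatenation of two strings, $\phi_0(s,s')=\phi_0(s)\phi_0(s')$.
\item The function $\eps^{\deg s}\phi_g(s)$ is even in $\eps$.
\item For every $m\geq0$ there is $G$ such that, as $\eps\to0$, we have $\phi_g(s)=O(\eps^{m+1})$ for all $g\geq G$, and $\phi(s)=\sum_{g<G}N^{-2g}\phi_g(s)+O(\eps^{m+1})$ for each fixed $N$.
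\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substitute $U_e=I+i\eps X_e$ and $U_e^{-1}=I-i\eps X_e^*$ into $W_{\cL}$. This gives a finite sum $\langle W_{\cL}\rangle=\sum_s\alpha_s\eps^{\deg s}\phi(s)$, where the constants $\alpha_s$ depend only on $\cL$. By part (3) of Theorem \ref{thm:strings}, the formula
\[
f_g(\cL;\eps^2)=\sum_s\alpha_s\eps^{\deg s}\phi_g(s)
\]
defines a holomorphic function on the disc of radius $\eps_0^2\geq1/\beta_\Lambda$. The three assertions follow from parts (1), (2) and (4).
\end{proof}

The rest of the section proves Theorem \ref{thm:strings}. We obtain the a priori bound in Section \ref{section:apriori}, derive \eqref{eq:intro} in Section \ref{section:modified}, and solve it in Section \ref{section:contraction}.

\subsection{A priori estimate}\label{section:apriori}

\begin{prop}\label{prop:domination}
We have $\mu\leq2\widetilde\mu$. In particular, $\mu(\|A\|\geq R\eps y)\leq e^{-9Ny^2}$ for $y\geq1$.
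\end{prop}

\begin{proof}
Let $Z$ and $\widetilde Z$ be the integrals over $\Omega$ of $e^{-N\beta V}J$ and $e^{-N\beta\widetilde V}J$. Since $R\eps\leq\delta$, Theorem \ref{thm:truncated} gives $\widetilde\mu(\Omega_\delta)\geq1/2$. The two integrands agree on $\Omega_\delta$, so $Z\geq\widetilde Z/2$. The first integrand is at most the second on all of $\Omega$, by Proposition \ref{prop:minorant}. Dividing by $Z$ proves the claim.
\end{proof}

\begin{cor}\label{cor:apriori}
If $|s|\leq N$, then $|\phi(s)|\leq\omega(s)$. For every fixed $s$, $\phi(s)$ is bounded uniformly in $N$ and $0<\eps\leq\eps_0$.
\end{cor}

\begin{proof}
Since $\|X\|\leq\|A\|/\eps$, Proposition \ref{prop:domination} gives, for $k\geq1$,
\[
\E\|X\|^k\leq R^k\Big(1+\int_1^\infty ky^{k-1}e^{-9Ny^2}\,dy\Big).
\]
As $|\phi(s)|\leq\E\|X\|^{\deg s}$, the second assertion follows. For $k\leq N$, the integral is at most $\int_1^\infty Ne^{-8Ny^2}dy\leq1$. Hence $|\phi(s)|\leq(2R)^{|s|}$ when $|s|\leq N$. Finally, $\omega(k)\geq(K/(4q))^k=(2R)^k$.
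\end{proof}

\subsection{Modified master loop equation}\label{section:modified}

For a real vector $a$ indexed by the free edges, let $(da)_p$ be its oriented sum around $p$, with $a=0$ on the tree. Let $Q$ be the symmetric matrix of the quadratic form $2\sum_p(da)_p^2$. Apply Lemma \ref{lemma:coercive} with $N=1$ and $U_e=e^{ita_e}$, and let $t\to0$. This shows that $Q\geq20\kappa$. In particular, the matrix $\Gamma=Q^{-1}$ satisfies $|\Gamma_{ef}|\leq1/\kappa$.

We use Proposition \ref{prop:general-mle} with $\mathcal S=\beta S$. Then $\xi_f=-\beta\sum_p(U_p-U_p^{-1})$, where $p$ ranges over the plaquette loops which begin with the edge $f$. Expand $U_p$ and $U_p^{-1}$ in the letters. In the terms with one letter, remove the star using \eqref{eq:unitarity}. We obtain
\begin{equation}\label{eq:xi}
i\eps\xi_f=\sum_eQ_{fe}X_e+\eps P_f.
\end{equation}
Here $P_f$ is a sum of words with two to four letters, and a word with $j$ letters has coefficient $\eps^{j-2}$ times a constant of modulus one. Each plaquette contributes at most $11+11+4$ words. Thus $P_f$ has at most $52d$ terms, each of length at most $8$.

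\begin{prop}[Master loop equation at weak coupling]\label{prop:mle}
Let $w$ be a possibly empty word without stars, and let $s'=(w_1,\dots,w_m)$ be a string. Write $s'_j$ for $s'$ with $w_j$ removed. Then
\begin{equation}\label{eq:mle}
\begin{aligned}
\phi(X_ew,s')={}&\sum_f\Gamma_{ef}\Big(\sum_{w=uX_fv}\phi(u,U_fv,s')-\eps\,\phi(P_fw,s')\Big)\\
&+\frac1{N^2}\sum_{f,j}\Gamma_{ef}\sum_{w_j=uX_fv}\phi(wU_fvu,s'_j)\\
&+\frac1{N^2}\sum_{f,j}\Gamma_{ef}\sum_{w_j=uX_f^*v}\phi(wvuU_f^*,s'_j),
\end{aligned}
\end{equation}
where $U_f$ and $U_f^*$ stand for $I+i\eps X_f$ and $I-i\eps X_f^*$. Moreover, for all words $u,v$,
\begin{equation}\label{eq:star}
\phi(uX_e^*v,s')=\phi(uX_ev,s')-i\eps\,\phi(uX_eX_e^*v,s').
\end{equation}
\end{prop}

\begin{proof}
We have $\partial_EX_f=i(i\eps)^{-1}EU_f$ and $\partial_EX_f^*=i(i\eps)^{-1}U_f^*E$. Multiply the identity of Proposition \ref{prop:general-mle} by $i\eps\Gamma_{ef}$, sum over $f$, and use \eqref{eq:xi}. This gives \eqref{eq:mle}. Equation \eqref{eq:star} follows from \eqref{eq:unitarity}.
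\end{proof}

\begin{definition}[Loop equation operators]
We define matrices $M_0,M_1$ indexed by strings. Their rows at $\varnothing$ vanish. If the first word of $s$ contains a star, the row of $M_0$ at $s$ is given by \eqref{eq:star} at the first star, and the row of $M_1$ vanishes. Otherwise, the first line of \eqref{eq:mle} gives the row of $M_0$, and the other two lines give the row of $N^{-2}M_1$.
\end{definition}

With these definitions, $\phi$ solves \eqref{eq:intro}, where $\one$ is the indicator of the empty string. Each row has finitely many nonzero entries. The entries are polynomials in $\eps$ which do not depend on $N$, so they make sense for complex $\eps$. If an entry at $(s,t)$ contains a monomial $\eps^j$, then inspection of \eqref{eq:mle} and \eqref{eq:star} shows that
\begin{equation}\label{eq:bookkeeping}
|t|\leq|s|+7,\qquad j\equiv\deg t-\deg s\pmod 2,\qquad |t|<|s|\ \text{ if }j=0.
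\end{equation}

\subsection{Contraction estimate}\label{section:contraction}

\begin{prop}[Contraction estimate]\label{prop:contraction}
For complex $\eps$ with $|\eps|\leq\eps_0$ and every string $s$,
\[
\sum_t|M_0(s,t)|\omega(t)\leq\frac14\omega(s),\qquad
\sum_t|M_1(s,t)|\omega(t)\leq\gamma|s|^3\omega(s),
\]
where $\gamma=2q/\kappa$.
\end{prop}

\begin{proof}
Let $k$ be the length of the first word of $s$. We use Lemma \ref{lemma:weights} throughout, including the monotonicity of $\omega$. All bounds are relative to $\omega(s)$.

\emph{Removal of a star.} Here $k\geq2$, and the new words have lengths $k-1$ and $k+1$. They contribute at most $4/K+\eps_0K\leq1/4$.

\emph{Splittings.} For each $0\leq j\leq k-2$ there are two terms, with lengths $(j,k-2-j)$ and $(j,k-1-j)$. Their coefficients have modulus at most $1/\kappa$. In both cases the weight of the pair is at most $\omega(j+1)\omega(k-1-j)$. The total is at most $14/(\kappa q)=1/8$.

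\emph{The terms $P_f$.} These contribute at most $\eps_0\cdot n\kappa^{-1}\cdot52d\cdot K^7=1/8$. Together with the splittings, this proves the first bound.

\emph{Mergers.} There are at most $2|s|$ terms, with coefficients of modulus at most $1/\kappa$. A merger with a word of length $l$ produces a word of length at most $k+l$. It therefore multiplies the weight by at most $q|s|^2$. This proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strings}]
Let $a_{j,g}(s)$ be the coefficient of $x^g$ in $((M_0+xM_1)^j\one)(s)$. By Proposition \ref{prop:contraction} and \eqref{eq:bookkeeping},
\begin{equation}\label{eq:ajg}
|a_{j,g}(s)|\leq4^{-j}\binom jg\big(4\gamma(|s|+7j)^3\big)^g\omega(s).
\end{equation}
Hence $\phi_g(s):=\sum_{j\geq0}a_{j,g}(s)$ converges uniformly for $|\eps|\leq\eps_0$, and defines a bounded holomorphic function.

\emph{Proof of (1).} Let $M=M_0+N^{-2}M_1$, and set the truncation length
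\[
B=\big(N^2/(4\gamma)\big)^{1/3}\leq N.
\]
On strings of length at most $B$, the weighted row sums of $M$ are at most $1/2$. We may assume that $|s|\leq B/2$, since the finitely many remaining values of $N$ are covered by Corollary \ref{cor:apriori}. Iterate \eqref{eq:intro} exactly $k=\lfloor B/14\rfloor$ times:
\begin{equation}\label{eq:iterate}
\phi(s)=\sum_{j<k}\sum_gN^{-2g}a_{j,g}(s)+(M^k\phi)(s).
\end{equation}
Every string which occurs has length at most $B$. Corollary \ref{cor:apriori} therefore gives
\[
|(M^k\phi)(s)|\leq2^{-k}\omega(s).
\]
For $j<k$, the number $y_j=4\gamma(|s|+7j)^3N^{-2}$ is at most $1$. By \eqref{eq:ajg},
\[
\sum_{j<k}\sum_{g\geq G}N^{-2g}|a_{j,g}(s)|\leq\omega(s)\sum_{j\geq0}2^{-j}y_j^G\leq CN^{-2G}.
\]
Also by \eqref{eq:ajg}, $\sum_{j\geq k}|a_{j,g}(s)|\leq C2^{-k}$ for $g<G$. Since $k$ grows like $N^{2/3}$, we have $2^{-k}\leq CN^{-2G}$. This proves (1).

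\emph{Proof of (2).} We have $\phi_0=\one+M_0\phi_0$ and $|\phi_0|\leq2\omega$. Fix $s'$. The operator $M_0$ only modifies the first word, so both $s\mapsto\phi_0(s,s')$ and $s\mapsto\phi_0(s)\phi_0(s')$ solve
\[
h=\phi_0(s')\one+M_0h.
\]
Both are bounded by a multiple of $\omega$. By Proposition \ref{prop:contraction}, they coincide.

\emph{Proof of (3).} Summing the congruence in \eqref{eq:bookkeeping} along a path from $s$ to $\varnothing$ shows that every power of $\eps$ in $a_{j,g}(s)$ has the parity of $\deg s$.

\emph{Proof of (4).} Consider a path of $j$ steps from $s$ which carries at most $m$ powers of $\eps$. By \eqref{eq:bookkeeping}, all but at most $m$ steps lower the length, and the others raise it by at most $7$. Hence $j\leq|s|+8m$. Use the identity \eqref{eq:iterate} with $k=|s|+8m+1$. Then $a_{j,g}(s)$ is divisible by $\eps^{m+1}$ for all $j\geq k$. Also $(M^k\phi)(s)=O(\eps^{m+1})$, by the second part of Corollary \ref{cor:apriori}. Since $a_{j,g}=0$ for $g>j$, the claim holds with $G=k$.
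\end{proof}

\section{Estimates uniform in the volume}\label{section:infinite-volume}

We prove part (1) of Theorem \ref{thm:gw} in Section \ref{section:strong}, parts (2) and (3) in Section \ref{section:gap}, and Theorem \ref{thm:free-energy} in Section \ref{section:free-energy}. No gauge is fixed in the first two subsections, and \eqref{eq:beta} is not assumed there.

\subsection{No gap at strong coupling}\label{section:strong}

Here it suffices to run a contraction argument at a single edge.

\begin{prop}\label{prop:one-edge}
Let $Y\in\UN$ have density proportional to $\exp(N\Tr(YA+A^*Y^*))$, where $\|A\|\leq1/60$. There are numbers $m_k$, depending on $A$, such that for all $k\geq1$,
\[
|m_k|\leq\frac1{14k^2},\qquad\E|\tr Y^k-m_k|^2\leq C_kN^{-2}.
\]
The constant $C_k$ depends only on $k$.
\end{prop}

\begin{proof}
In this proof, a word of length $l\geq1$ is an expression $w=YB_1\cdots YB_l$ with constant matrices $\|B_j\|\leq1$. Strings are sequences of such words. In Proposition \ref{prop:general-mle} we have $\xi=A^*Y^*-YA$, and differentiating the first $Y$ in $w$ produces the splitting term $\tr w$. Up to mergers, the proposition thus replaces $\tr w$ by
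\[
-\sum_{j=1}^{l-1}\tr(YB_1\cdots YB_j)\tr(YB_{j+1}\cdots YB_l)+\tr(wA^*Y^*)-\tr(wYA).
\]
The last term is $1/60$ times the trace of a word of length $l+1$. By cyclicity, the middle term is $1/60$ times the trace of a word of length $l-1$. If $l=1$, it is instead a constant of modulus at most $1/60$. Let $M$ be the matrix which performs this replacement on the first word of a string, with zero row at $\varnothing$.

Let $\omega_K$ be the product weight given by \eqref{eq:weight} with $q=14$. For both $K=1$ and $K=14$, Lemma \ref{lemma:weights} gives
\begin{equation}\label{eq:strong-contraction}
\sum_t|M(s,t)|\omega_K(t)\leq\Big(\frac12+\frac{K+14/K}{60}\Big)\omega_K(s)=\frac34\omega_K(s).
\end{equation}
So $h=\sum_{j\geq0}M^j\one$ converges. Its partial sums satisfy $h_{j+1}=\one+Mh_j$, and induction gives $|h|\leq\omega_1$. Define $m_k=h(Y^k)$. Then $|m_k|\leq1/(14k^2)$.

Fix $k$, and put
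\[
\psi(w_1,\dots,w_m)=\E\Big[\big(\tr Y^{-k}-\overline{m_k}\big)\prod_j\tr w_j\Big].
\]
Proposition \ref{prop:general-mle} gives $\psi=\psi(\varnothing)\one+M\psi+r$, where the merger terms satisfy $|r(s)|\leq(2|s|+k)N^{-2}$. Note that $|\psi|\leq2$, that $\omega_{14}\geq1$, and that a step of $M$ raises the length by at most one. Iterating and using \eqref{eq:strong-contraction} with $K=14$, we obtain
\[
|\psi(Y^k)-m_k\psi(\varnothing)|\leq\frac{\omega_{14}(k)}{N^2}\sum_{j\geq0}\Big(\frac34\Big)^j(3k+2j).
\]
The left side equals $\E|\tr Y^k-m_k|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gw}(1)]
Condition on all edges except the first edge of $p$. That edge lies in $2(d-1)$ plaquettes, so $Y=U_p$ has a law as in Proposition \ref{prop:one-edge}, with $\|A\|\leq2(d-1)\beta\leq1/60$. The $m_k$ are the moments of the density
\[
\rho(z)=1+2\re\sum_{k\geq1}m_kz^{-k}
\]
with respect to normalized arc length, and $3/4\leq\rho\leq5/4$. Choose a real trigonometric polynomial $P\leq\mathbf 1_{\mathcal I}$ with $\int(\mathbf 1_{\mathcal I}-P)\leq|\mathcal I|/15$. Then $\int P\rho\geq2|\mathcal I|/3$. The fraction of eigenvalues in $\mathcal I$ is at least $\tr P(Y)$, and the conditional mean square of $\tr P(Y)-\int P\rho$ is at most $C(\mathcal I)N^{-2}$. Chebyshev's inequality completes the proof.
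\end{proof}

\subsection{A gap at weak coupling}\label{section:gap}

We recall the transfer matrix \cite{Lus77,OS78}. Choose a coordinate direction as time. Let $\mathcal X$ be the space of configurations $u$ on the positively oriented edges of one time slice, with Haar measure. The Gaussian kernel
\[
k(u,u')=\exp\big(-N\beta\|u-u'\|_2^2\big)
\]
is positive definite on the vector space of all tuples of complex matrices. Hence $k(u,u')=\langle\Phi(u),\Phi(u')\rangle$ for a continuous map $\Phi$ from this vector space into a Hilbert space $\mathcal H$, whose range spans a dense subspace. Define the Hilbert--Schmidt operator
\[
\mathcal A:L^2(\mathcal X)\to\mathcal H,\qquad\mathcal Af=\int_{\mathcal X}f(u)\Phi(u)\,du.
\]
Then $\mathcal A^*\mathcal A$ has kernel $k$. Let $\Pi$ be the orthogonal projection onto gauge invariant functions. Let $\mathcal D$ be multiplication by the Boltzmann weight of the plaquettes in one slice. Both $\mathcal A^*\mathcal A$ and $\mathcal D$ commute with $\Pi$.

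The kernel of $\mathcal A^*\mathcal A\Pi$ is $\int k(u,g\cdot u')\,dg$, where $(g\cdot u')_{xy}=g_xu'_{xy}g_y^{-1}$. This is the weight of the plaquettes between two consecutive slices, integrated over the edges $g_x$ which join the slices. On the torus, therefore,
\[
Z_{\Lambda,\beta,N}=\Tr\big[(\mathcal A^*\mathcal A\Pi\mathcal D)^L\big]=\Tr\mathcal T^L,\qquad\mathcal T:=\mathcal A\Pi\mathcal D\mathcal A^*\geq0.
\]

\begin{prop}[Gaussian domination]\label{prop:gd}
Let $\Lambda$ be a torus. Write $U_p=U_e\Sigma^{-1}$, where $e$ is the first edge of $p$, and $\Sigma$ is the product along the other three sides, from the start of $e$ to its end. For every affine isometry $\theta$ of the space of complex matrices with the norm $\|\cdot\|_2$,
\[
\E\exp\Big(N\beta\|U_e-\Sigma\|_2^2-N\beta\|\theta(U_e)-\Sigma\|_2^2\Big)\leq1.
\]
\end{prop}

\begin{proof}
By symmetry, we may assume that $e$ is a positively oriented edge of a time slice, and that $p$ joins this slice to the next one. Let $\theta$ act on tuples through the coordinate $e$. It preserves $k$, so $\Phi(u)\mapsto\Phi(\theta u)$ extends to a unitary operator $\Theta$ on $\mathcal H$. The expectation equals $Z_\theta/Z_{\Lambda,\beta,N}$, where $Z_\theta$ is obtained by replacing one factor $k(u,\cdot)$ with $k(\theta u,\cdot)$. This replaces one factor $\mathcal A^*\mathcal A$ with $\mathcal A^*\Theta^*\mathcal A$. Since $\mathcal T^L$ is positive and trace class,
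\[
Z_\theta=\Tr(\Theta^*\mathcal T^L)\leq\Tr\mathcal T^L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gw}(2) and (3)]
Take $\theta(u)=u-h/(2N\beta)$ in Proposition \ref{prop:gd}. This gives
\[
\E e^{\re\Tr h^*(U_e-\Sigma)}\leq e^{\|h\|_2^2/(4N\beta)}.
\]
Since $\|U_e-\Sigma\|=\|U_p-I\|$, part (3) follows from Lemma \ref{lemma:net}.

For part (2), take $\theta(u)=(I-2vv^*)u$ with $v$ a unit vector. This gives
\begin{equation}\label{eq:reflection}
\E\exp\big(-4N\beta\re(v^*U_pv)\big)\leq1.
\end{equation}
We average over $v$, chosen uniformly from the unit sphere of $\C^N$. Suppose that $U_p$ has a unit eigenvector $v_0$ whose eigenvalue has real part at most $-c$. Put $\tau=1-|v_0^*v|^2$. By the spectral theorem,
\[
-\re(v^*U_pv)\geq c(1-\tau)-\tau\geq c-2\tau.
\]
For $0<y\leq1$, the event $\{\tau\leq y\}$ has probability $y^{N-1}\geq y^N$. Taking $y=1/(8\beta)$, we find that the average over $v$ of the exponential in \eqref{eq:reflection} is at least
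\[
y^Ne^{4N\beta(c-2y)}=e^{4N\beta(c-c_\beta)}.
\]
Markov's inequality gives the stated bound. Finally, $c_\beta$ decreases for $\beta\geq1/8$, and $c_{0.67}<1$ because $\log5.36<1.68$.
\end{proof}

\subsection{Free energy}\label{section:free-energy}

Write $Z_L$ for the partition function of the box $\{0,\dots,L\}^d$. We use one fact about the matrix $Q=Q_L$ of Section \ref{section:modified}, proved in \cite{Cha16}: the limit
\[
K_d=-\lim_{L\to\infty}\frac{\log\det(Q_L/2)}{2L^d}
\]
exists and is finite.

\begin{lemma}\label{lemma:sandwich}
The limit $F_N(\beta)$ exists, and for all $L\geq1$,
\[
L^{-d}\log Z_L\leq F_N(\beta)\leq(L+1)^{-d}\log Z_L.
\]
\end{lemma}

\begin{proof}
Consider a box with sides $L_1,\dots,L_d\geq1$, and take the first direction as time. In the notation of Section \ref{section:gap}, its partition function is
\[
Z=\big\langle\mathcal D^{1/2}1,\ (\mathcal D^{1/2}\mathcal A^*\mathcal A\Pi\mathcal D^{1/2})^{L_1}\mathcal D^{1/2}1\big\rangle.
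\]
The operator in parentheses is positive, and $\|\mathcal D^{1/2}1\|\leq1$. Thus $Z$ is the $L_1$th moment of a measure on $[0,\infty)$ of mass at most one, and $Z^{1/L_1}$ is nondecreasing in $L_1$. Applying this in each direction shows that $L^{-d}\log Z_L$ is nondecreasing. It is also nonpositive. This gives the limit and the lower bound.

For the upper bound, divide a box of side $m(L+1)-1$ into $m^d$ disjoint boxes of side $L$. Discarding the plaquettes between them increases the partition function to $Z_L^{m^d}$. Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free-energy}]
Let $\beta\to\infty$ and $L=\lfloor(\log\beta)^2\rfloor$. All error terms below are uniform in $N$. Since $R$ and $\eps_0^{-1}$ are bounded by powers of $\log\beta$, condition \eqref{eq:beta} eventually holds. By Proposition \ref{prop:domination}, the set $\mathcal G=\{\|A\|\leq\beta^{-2/5}\}$ has $\mu$-probability $1-o(1)$.

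Let $V_2(A)=\sum_p\|(dA)_p\|_2^2$ be the quadratic part of $V$. Since $V_2\geq\kappa\|A\|_2^2$, Lemma \ref{lemma:net} shows that $\mathcal G$ also has probability $1-o(1)$ under the Gaussian measure proportional to $e^{-N\beta V_2}$. On $\mathcal G$, the bound \eqref{eq:third} and the formula for $J$ give
\[
N\beta|V-V_2|\leq11dnN^2\beta^{-1/5},\qquad|\log J|\leq nN^2\beta^{-4/5}.
\]
Evaluating the Gaussian integral, we obtain
\[
\log Z_L=n\log\Big(c_N\big(\tfrac\pi{N\beta}\big)^{N^2/2}\Big)-\frac{N^2}2\log\det(Q/2)+o(nN^2).
\]
The same computation applies to a single plaquette, for which $n=1$ and $Q=2$. Hence
\[
\log Z_L=n\log z_N(\beta)-\frac{N^2}2\log\det(Q/2)+o(nN^2).
\]

By a volume comparison, $\UN$ has an $r$-net in operator norm with at most $(3/r)^{2N^2}$ points, for $r\leq1$. The ball $\{\|U-I\|\leq r\}$ therefore has Haar measure at least $(r/3)^{2N^2}$. Taking $r=\beta^{-1/2}$ gives $|\log z_N(\beta)|=O(N^2\log\beta)$. Finally, $n=(d-1)L^d+O(L^{d-1})$ and $(\log\beta)/L\to0$. Both bounds in Lemma \ref{lemma:sandwich} are thus equal to $(d-1)\log z_N(\beta)+N^2(K_d+o(1))$.
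\end{proof}

\end{document}
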